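# The Osgood criterion for rough differential equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kern and Lyons proved that a Hölder rough path in a connected graded cocommutative Hopf algebra, together with smooth coefficients, generates a unique local flow on a manifold through the log-ODE method. We determine how much regularity this conclusion requires. For every roughness $p>1$ we give an integral condition on the modulus of smoothness of the coefficients and the variation gauge of the driver. It is sufficient for well-posedness in every such Hopf algebra and on every manifold. Whenever it fails, uniqueness fails for some geometric equation in the plane. We also find the exact condition for Lipschitz dependence on the initial point.

## 1. Introduction

### 1.1 Previous results

The main theorem of Kern and Lyons [KL, §4.3] assumes smooth coefficients and a Hölder driver. It shows that the log-ODE maps form an almost-flow, which yields a unique local flow satisfying Davie's expansion. The method goes back to Bailleul [Ba]. Related algebraic frameworks, some with coefficients of finite smoothness, are developed in [CW, Le, BBH, BHLZ].

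To my knowledge, the best general uniqueness results for a driver of roughness $p$ are the following.

* Lyons [Ly] proved uniqueness for $\mathrm{Lip}^\gamma$ vector fields with $\gamma>p$.
* For $p<3$, Davie [Da, §3] proved uniqueness for $\mathrm{Lip}^p$ fields. He allowed the driver to have the slightly weaker variation gauge $r^p/\log\log(1/r)$. He also gave counterexamples in $\mathrm{Lip}^\gamma$ for $1<\gamma<p<3$.
* Friz and Victoir [FV, Ch. 10] extended Davie's borderline uniqueness theorem, with the same gauge, to geometric rough paths for all $p$.

Osgood conditions have been used for the drift of a rough equation [GLN] and for a particular reflected equation [Ga]. Here the condition concerns the fields multiplying the rough signal.

### 1.2 Setting

Fix $p>1$ and put $N=\lfloor p\rfloor$. A *gauge of index $a$* is a continuous function $\sigma:(0,1]\to(0,\infty)$ such that, for every $\varepsilon>0$,
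$$C_\varepsilon^{-1}(r/s)^{a+\varepsilon}\le \sigma(r)/\sigma(s)\le C_\varepsilon (r/s)^{a-\varepsilon}\qquad(0<r\le s\le1).$$
Continuous regularly varying functions are examples. Fix two gauges $\psi,\omega$ of index $p$, with $\psi$ strictly increasing. Extend $\psi$ by $\psi(0)=0$ and $\psi(r)=\psi(1)r^p$ for $r\ge1$. Put
$$\ell=\frac{\omega}{\psi},\qquad \Lambda(r)=1+\int_r^1\ell(s)\,\frac{ds}{s},\qquad \omega_j(r)=r^{1-j}\omega(r).$$

**Drivers.** Let $\mathcal H$ be a connected graded cocommutative real Hopf algebra, finite-dimensional in each degree. Let $\mathfrak g=\bigoplus_{j\ge1}\mathfrak g_j$ be its Lie algebra of primitive elements. Let $G=\exp\mathfrak g_{\le N}$ be the group of group-like elements of the level-$N$ truncation, and put $\|x\|=\max_{1\le j\le N}|x_j|^{1/j}$.

A *$\psi$-rough path* is a family $X_{s,t}\in G$, $0\le s\le t\le T$, such that
$$X_{s,u}\star X_{u,t}=X_{s,t},\qquad \psi(\|X_{s,t}\|)\le v(t)-v(s)$$
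for some continuous strictly increasing function $v$. A bound by a control $w$ is covered by $v(t)=w(0,t)+t$. For $\psi(r)=r^p$ these are the continuous rough paths of finite $p$-variation.

**Coefficients.** Write $\Delta_zf=f(\cdot+z)-f$. For a gauge $\sigma$ of index $a>0$, let $\mathcal C^\sigma(\mathbb R^d)$ consist of the bounded continuous $f$ such that, for some integer $m>a$,
$$\sup_{|z|\le r}\|\Delta_z^mf\|_\infty\le C\sigma(r)\qquad(0<r\le1).\tag{1.1}$$
For $\sigma(r)=r^a$ this is the Hölder class if $a\notin\mathbb N$. If $a\in\mathbb N$ it is the Zygmund class, which strictly contains $\mathrm{Lip}^a$. Section 2 shows that $\mathcal C^\sigma_{\rm loc}$ makes sense on a manifold and is contained in $C^k$ for integers $k<a$.

Let $M$ be a smooth finite-dimensional manifold without boundary. An *$\omega$-coefficient map* is a linear map $F$ from $\mathfrak g_{\le N}$ to vector fields on $M$ such that
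$$F(\mathfrak g_j)\subset\mathcal C^{\omega_j}_{\rm loc},\qquad F([a,b])=[F(a),F(b)]\quad(a\in\mathfrak g_i,\ b\in\mathfrak g_j,\ i+j\le N).$$
Since $F(\mathfrak g_j)\subset C^{N-j}$, a word of total degree $n\le N$ defines $F(a_1)\cdots F(a_l)\varphi\in C^{N-n}$ for smooth $\varphi$. By the Milnor–Moore theorem $\mathcal H=U(\mathfrak g)$ [MM], so this extends $F$ to $\mathcal H_{\le N}$, with $F(1)=\mathrm{Id}$. Every pseudo bialgebra map of [KL] restricts to an $\omega$-coefficient map, for every $\omega$.

**Solutions.** A continuous path $Y$ in $M$ is a *solution* if, for every $\varphi\in C^\infty(M)$ and every compact subinterval of its domain,
$$\sum_i\big|\varphi(Y_{t_{i+1}})-F(X_{t_i,t_{i+1}})\varphi(Y_{t_i})\big|\longrightarrow0\tag{1.2}$$
as the mesh of the partition tends to zero. Davie's expansion implies (1.2). Solutions can be concatenated.

A *log-ODE step* over $[s,t]$ sends $y$ to $Z_1$, where $Z$ is any solution of $\dot Z=F(\log X_{s,t})(Z)$ with $Z_0=y$. For integer $p$ this vector field need not be Lipschitz.

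### 1.3 New results

The criterion is
$$\boxed{\ \int_0^1\frac{dr}{r\,\Lambda(r)}=\infty\ }\tag{O}$$

**Theorem A.** Assume (O). Let $X$ be a $\psi$-rough path and $F$ an $\omega$-coefficient map.

1. From every $(s,y)$ there is a unique maximal solution $t\mapsto\eta_{s,t}(y)$. Either it is defined on $[s,T]$, or it leaves every compact set as $t$ approaches its lifetime. The map $\eta$ is a continuous local flow with relatively open domain. For every $1<\theta<(N+1)/p$ and smooth $\varphi$, locally uniformly,
$$|\varphi(\eta_{s,t}(y))-F(X_{s,t})\varphi(y)|\le C(v(t)-v(s))^\theta .$$
2. Suppose $\eta_{s,t}(y)$ is defined. Along any partitions of $[s,t]$ with mesh tending to zero, any log-ODE iterates started at points $y_n\to y$ are eventually defined and converge uniformly to $\eta_{s,\cdot}(y)$.
3. If $\Lambda$ is bounded, then $\eta_{s,t}$ is locally Lipschitz, locally uniformly in $(s,t)$.

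**Theorem B.** For all $p,\psi,\omega$ as above, there are vector fields $V_1,V_2\in\mathcal C^\omega(\mathbb R^2)$ such that the equation $dY=V_1(Y)dX^1+V_2(Y)dX^2$ has the following properties.

1. If (O) fails, there is a weakly geometric $\psi$-rough path for which uncountably many solutions start at the origin.
2. If $\Lambda$ is unbounded, there is a weakly geometric $\psi$-rough path for which $|Y_T-Y'_T|/|Y_s-Y'_s|$ is unbounded. Here $s$ ranges over $[0,T]$, and $Y,Y'$ range over solutions started at time $s$ at distinct points of any given neighbourhood of the origin.

**Corollary C.** Let $M$ carry any smooth connection, let $V_1,\dots,V_n\in\mathcal C^\omega_{\rm loc}$, and assume (O). With the elementary differentials of Section 7, Theorem A applies to $dY=V_i(Y)dX^i$ for geometric, planarly branched and non-planarly branched $\psi$-rough paths. Theorem B holds in all three classes.

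Thus (O) is necessary and sufficient for all equations with these regularities to have unique solutions. Boundedness of $\Lambda$ is necessary and sufficient for all of them to have locally uniformly Lipschitz flows.

With $L_1=\log(1/r)$ and $L_{k+1}=\log L_k$, we obtain for example:

| $\omega/\psi$ near $0$ | Uniqueness always holds | Flow is always Lipschitz |
|---|---|---|
| $L_1^{-a}$, $a\ge0$ | yes | iff $a>1$ |
| $L_2^{a}$, $a>0$ | iff $a\le1$ | no |
| $L_2L_3^{a}$ | iff $a\le1$ | no |
| $L_1^{a}$, $a>0$ | no | no |

For $p>1$, the uniqueness theorems of Davie and Friz–Victoir are contained in the case $\omega=r^p$, $\omega/\psi=L_2$. Theorem A goes further even for geometric equations on $\mathbb R^d$. For drivers of finite $p$-variation it allows fields with modulus $r^pL_2L_3$, a class strictly larger than $\mathrm{Lip}^p$. For $\mathrm{Lip}^p$ fields it allows the gauge $r^p/(L_2L_3)$. It also gives the $p$-variation version of the flow theorem anticipated in [KL, §1.1].

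Sharpness refers to the classes $\mathcal C^\omega$. For integer $p$, I do not claim counterexamples in the smaller class $\mathrm{Lip}^p$.

**Method and credit.** On each time interval we smooth the coefficients at the spatial scale allowed by the driver's gauge. Smoothing destroys the Lie relations. We show that the resulting defect in the flow property is $O(\omega(\delta))$ in $C^1$ at scale $\delta$, and summing over scales produces $\Lambda$.

The Taylor expansion of the log-ODE follows [Ba, KL]. Lemma 4.1 and the final first-passage argument adapt ideas of Davie [Da]. Resonance between field and driver also underlies his counterexamples. Rapid loops are a classical way to create drift; see [FO]. Our example makes many scales act simultaneously, which is what attains the threshold.

## 2. Smoothing

We record some standard approximation facts with proofs. Unlabelled norms of functions are supremum norms.

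Let $f\in\mathcal C^\sigma$, with $\sigma$ of index $a>0$. Increasing $m$ preserves (1.1), so take $m\ge N+2$. Let $\chi$ be a smooth probability density supported in the ball of radius $1/m$. Put $S_0=\mathrm{Id}$ and
$$S_\delta f=f-(-1)^m\int\Delta^m_{\delta z}f\;\chi(z)\,dz\qquad(0<\delta\le1).$$
This is convolution with a rescaled smooth kernel supported in the ball of radius $\delta$. Hence
$$\|D^kS_\delta u\|\le C\delta^{-k}\|u\|,\qquad\|(1-S_\delta)u\|\le C\delta^m\|D^mu\|.\tag{2.1}$$
These bounds also hold locally, with the right sides taken over a $\delta$-neighbourhood.

By (1.1), $\|(1-S_\delta)f\|\le C\sigma(\delta)$. The identity $S_\delta-S_{\delta'}=S_\delta(1-S_{\delta'})-S_{\delta'}(1-S_\delta)$ gives
$$\|D^k(S_\delta-S_{\delta'})f\|\le C\delta^{-k}\sigma(\delta)\tag{2.2}$$
for all $k$ when $c\delta\le\delta'\le\delta$, with $c>0$ fixed. If $k<a$, summation over finer dyadic scales shows that $f\in C_b^k$ and that (2.2) holds for all $0\le\delta'\le\delta$. Summation over coarser dyadic scales gives, for every $\varepsilon>0$,
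$$\|D^kS_\delta f\|\le\begin{cases}C\delta^{-\varepsilon},&k\le a,\\ C\delta^{-k}\sigma(\delta),&k>a.\end{cases}\tag{2.3}$$

Conversely, suppose that for some integer $m'>a$ there are smooth functions $f_\delta$ with
$$\|f-f_\delta\|\le C\sigma(\delta),\qquad \|D^{m'}f_\delta\|\le C\delta^{-m'}\sigma(\delta).\tag{2.4}$$
Then (1.1) holds with $m'$, by writing $f=(f-f_r)+f_r$. We use three consequences.

* $\mathcal C^\sigma$ is an algebra: use $S_\delta f\cdot S_\delta g$ and $m'>2a$.
* If $a>1$, differentiation maps $\mathcal C^\sigma$ into $\mathcal C^{\sigma(r)/r}$: use $\partial S_\delta f$.
* $\mathcal C^\sigma_{\rm loc}$ is invariant under smooth coordinate changes: compose $S_\delta f$ with the coordinate change and multiply by a cutoff.

## 3. One step

In Sections 3–5 we reparametrise time by $v$. Thus
$$\|X_{s,t}\|\le\delta(t-s),\qquad \delta(h):=\psi^{-1}(h),$$
and $\delta(\cdot)$ is a gauge of index $1/p$. Condition (O) is not used in Sections 3 and 4.

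Let $B_r\subset\mathbb R^d$ be the closed ball of radius $r$ about $0$. We work in a chart whose image contains $B_6$. We multiply the fields by a cutoff equal to $1$ near $B_5$. Then $F(\mathfrak g_j)\subset\mathcal C^{\omega_j}(\mathbb R^d)$, and the bracket relations hold on $B_5$. We use the same $S_\delta$ for all these fields.

Fix $1<\theta<(N+1)/p$ and $p\theta<\lambda<N+1$. The gauge bounds give
$$\delta\,\omega(\delta)\le C\delta^\lambda\le C'\omega(\delta),\qquad \delta(h)^\lambda\le Ch^\theta\le C'\omega(\delta(h)).\tag{3.1}$$

The following terms refer to families indexed by $\delta\in(0,1]$, with constants independent of $\delta$.

* A smooth field $W$ is *moderate* if $\|D^kW\|\le C_k\delta^{1-k}$ for all $k\ge0$.
* It is *small* if $\|D^kW\|\le C_k\delta^{1-k}\omega(\delta)$ for all $k\ge0$.
* It has *degree $j$* if $W=S_\delta F(a)$ with $a\in\mathfrak g_j$ and $|a|\le C\delta^j$.
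* A function $R$ is *negligible* if $\|R\|\le C\delta^\lambda$ and $\|DR\|\le C\omega(\delta)$.

We also use these terms for bounds that hold on $B_4$ only.

By (2.1) and (2.3), a field of degree $j$ is moderate and satisfies
$$\|D^kW\|\le C\big(\delta^{j-\varepsilon}+\delta^{1-k}\omega(\delta)\big).\tag{3.2}$$
If $W_i$ has degree $j_i$ for $1\le i\le l$, it follows that
$$\prod_{i=1}^l\|D^{k_i}W_i\|\le C\big(\delta^{\sum j_i-l\varepsilon}+\delta^{\,l-\sum k_i}\omega(\delta)\big).\tag{3.3}$$
Indeed, if the first term of (3.2) dominates for every factor, we obtain the first term of (3.3). Otherwise, use the second term for one factor and the moderate bound for all the others.

**Lemma 3.1.** Let $\varphi$ be smooth with bounded derivatives of all positive orders. Then $W_1\cdots W_l\varphi$ is negligible in each of the following cases.

(a) One $W_i$ is small and the others are moderate. This case also holds locally on $B_4$.

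(b) The $W_i$ have degrees $j_i$ with $\sum j_i\ge N+1$.

*Proof.* For $q=0,1$, the derivative $D^q(W_1\cdots W_l\varphi)$ is a finite sum of contractions of $D^r\varphi$, $r\ge1$, with $D^{k_1}W_1,\dots,D^{k_l}W_l$, where $\sum k_i\le l-1+q$. In case (a) each term is $O(\delta^{1-q}\omega(\delta))$. In case (b) each is $O(\delta^{N+1-l\varepsilon}+\delta^{1-q}\omega(\delta))$ by (3.3). Take $\varepsilon$ small and use (3.1). ∎

**Lemma 3.2.** Fix $a\in\mathfrak g_i$ and $b\in\mathfrak g_j$ with $i+j\le N$. Then
$$\delta^{i+j}\big([S_\delta F(a),S_\delta F(b)]-S_\delta F([a,b])\big)$$
is small on $B_4$.

*Proof.* Put $f=F(a)$, $g=F(b)$ and $H=[S_\delta f,S_\delta g]$. On $B_4$ the expression in parentheses equals
$$(1-S_\delta)H+S_\delta(H-[f,g]).$$

Since $i,j\le N-1$, the gauges $\omega_i,\omega_j$ have index greater than $1$. So (2.2) gives
$$\|H-[f,g]\|\le C\big(\|f-S_\delta f\|_{C^1}+\|g-S_\delta g\|_{C^1}\big)\le C(\delta^{-i}+\delta^{-j})\omega(\delta)\le C\delta^{1-i-j}\omega(\delta).$$
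With (2.1), this handles the second term.

Each term of $\delta^{i+j}D^{k+m}H$ has $k+m+1$ derivatives distributed over two fields of degrees $i$ and $j$. By (2.1) and (3.3),
$$\delta^{i+j}\|D^k(1-S_\delta)H\|\le C\delta^m\big(1+\delta^{1-k-m}\omega(\delta)\big)\le C\delta^{1-k}\omega(\delta),$$
because $m>p+1$. ∎

For $x\in G$ with $\|x\|\le\delta$, the components of $\log x$ satisfy $|(\log x)_j|\le C\delta^j$. Thus $S_\delta F(\log x)$ is a sum of fields of degrees $1,\dots,N$. Let $\mu_x^\delta$ be its time-one flow, and define
$$\mu_{s,t}=\mu^{\delta(t-s)}_{X_{s,t}},\qquad\mu_{s,s}=\mathrm{id}.$$

**Proposition 3.3.** There are $h_*>0$ and $\beta\in(0,1]$ such that the following hold for $h=t-s\le h_*$.

(A) $\|\mu_{s,t}-\mathrm{id}\|_{C^2(\mathbb R^d)}\le Ch^\beta$.

(B) On $B_4$, $|\varphi\circ\mu_{s,t}-F(X_{s,t})\varphi|\le C_\varphi h^\theta$ for $\varphi$ as in Lemma 3.1. Log-ODE steps from $y\in B_4$ exist, and each ends within $Ch^\theta$ of $\mu_{s,t}(y)$.

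(C) On $B_4$, $|\mu_{u,t}\circ\mu_{s,u}-\mu_{s,t}|\le Ch^\theta$ for all $u\in[s,t]$.

(D) On $B_4$, $|D(\mu_{u,t}\circ\mu_{s,u}-\mu_{s,t})|\le C\omega(\delta(h))$ for $u=(s+t)/2$.

*Proof.* Put $\delta=\delta(h)$, and choose $h_*$ so that $\delta\le1/2$. Let $\|x\|\le\delta$ and $W=S_\delta F(\log x)$. By (3.2),
$$\|W\|_{C^2}\le C(\delta^{1-\varepsilon}+\omega(\delta)/\delta)\le Ch^\beta$$
for some $\beta>0$, since $p>1$. The variational equations give the same bound for $e^{rW}-\mathrm{id}$, $0\le r\le1$, where $e^{rW}$ denotes the flow of $W$. This proves (A).

*Expansion.* Let $\mathcal T$ be the tensor algebra over $\mathfrak g_{\le N}$, graded by total degree, and let $\pi:\mathcal T\to\mathcal H$ be the natural algebra map. Extend $a\mapsto S_\delta F(a)$ to an algebra map $F_\delta$ from $\mathcal T$ to differential operators. Let $E(x)$ be the part of $\exp_\otimes(\log x)$ of degree at most $N$, so that $\pi E(x)=x$. Taylor's formula reads
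$$\varphi\circ e^W=\sum_{l=0}^N\frac{W^l\varphi}{l!}+\int_0^1\frac{(1-r)^N}{N!}(W^{N+1}\varphi)\circ e^{rW}\,dr.$$
Words of degree greater than $N$ are negligible on $\mathbb R^d$ by Lemma 3.1(b). Composition with $e^{rW}$ preserves this property. Writing $\equiv$ for equality modulo negligible functions, we get
$$\varphi\circ\mu_x^\delta\equiv F_\delta(E(x))\varphi.\tag{3.4}$$
If also $\|x'\|\le\delta$, apply (3.4) to $x'$, and then Taylor's formula to $F_\delta(E(x'))\varphi$. All discarded words again have degree greater than $N$, so
$$\varphi\circ\mu_{x'}^\delta\circ\mu_x^\delta\equiv F_\delta\big([E(x)E(x')]_{\le N}\big)\varphi.\tag{3.5}$$

*Proof of (B).* In a word of degree at most $N$, a factor of degree $j$ is differentiated at most $N-j$ times. For these orders the unsmoothed field satisfies the moderate bounds. By (2.2), its difference from the smoothed field satisfies the small bounds. Replacing one factor at a time, the case $q=0$ of the proof of Lemma 3.1(a) gives
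$$|F_\delta(E(x))\varphi-F(x)\varphi|\le C\delta\omega(\delta)\quad\text{on }B_4.$$
With (3.4) and (3.1), this proves the first assertion.

The field $F(\log x)$ is continuous and of size $O(\delta)$. By Peano's theorem it has integral curves from $B_4$, and for small $h_*$ they all stay in $B_5$ up to time one. It differs from the uniformly Lipschitz field $W$ by $O(\delta\omega(\delta))$. Gronwall's inequality gives the second assertion.

*Proof of (C) and (D).* Take $x=X_{s,u}$ and $x'=X_{u,t}$. The element
$$[E(x)E(x')]_{\le N}-E(x\star x')$$
lies in $\ker\pi$, and its component of degree $n$ has size $O(\delta^n)$. Since $\mathcal H=U(\mathfrak g)$, the degree-$n$ part of $\ker\pi$, for $n\le N$, is spanned by finitely many elements
$$w\otimes(a\otimes b-b\otimes a-[a,b])\otimes w'.$$
Here $a,b$ belong to a homogeneous basis and $w,w'$ are words in that basis. Expand the degree-$n$ component in this spanning set, with coefficients $O(\delta^n)$, and distribute $\delta^n$ among the factors according to their degrees. Lemmas 3.2 and 3.1(a) show that each resulting term is negligible on $B_4$. Taking coordinate functions in (3.4) and (3.5), we conclude that
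$$\mu^\delta_{x'}\circ\mu^\delta_x-\mu_{s,t}\quad\text{is negligible on }B_4.$$

It remains to change the smoothing scales. Put $\delta'=\delta(u-s)\le\delta$. By (2.2), the fields $S_\delta F(\log x)$ and $S_{\delta'}F(\log x)$ differ by $O(\delta\omega(\delta))$. If $u$ is the midpoint, then $\delta'\ge c\delta$, so their derivatives differ by $O(\omega(\delta))$. Both fields are bounded in $C^2$. By Gronwall's inequality the same two estimates hold for $\mu_x^\delta-\mu_{s,u}$. They hold likewise for $\mu_{x'}^\delta-\mu_{u,t}$. All four maps have bounded first and second derivatives, so (C) and (D) follow. ∎

## 4. Many steps

We will decrease $h_*$ finitely many times. A *chain* is a finite sequence $(t_i,y_i)_{0\le i\le n}$ with $t_0<\dots<t_n\le t_0+h_*$. Its *defect* is
$$\rho=\sum_i|y_{i+1}-\mu_{t_i,t_{i+1}}(y_i)|.$$

**Lemma 4.1.** If $y_0,\dots,y_{n-1}\in B_4$, then for $i\le j$,
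$$|y_j-\mu_{t_i,t_j}(y_i)|\le C\big((t_j-t_i)^\theta+\rho\big).\tag{4.1}$$

*Proof.* Call the left side $R_{ij}$, and let $h=t_j-t_i>0$. Choose $l$ with $t_l\le(t_i+t_j)/2<t_{l+1}$. Two applications of (A) and (C) give
$$R_{ij}\le(1+Ch^\beta)(R_{il}+R_{l,l+1}+R_{l+1,j})+Ch^\theta.$$
The two outer intervals have length at most $h/2$ and contain fewer points. Iterate on them. Each one-step error occurs once, so
$$R_{ij}\le\prod_{k\ge0}\big(1+C(2^{-k}h)^\beta\big)\Big(\rho+C\sum_{k\ge0}2^k(2^{-k}h)^\theta\Big).$$
This proves (4.1). ∎

By (A) we also have
$$|y_j-y_i|\le C\big((t_j-t_i)^\beta+\rho\big).\tag{4.2}$$
If $h_*$ and $\rho$ are small, induction on the number of points shows that a chain starting in $B_r$, $r\le3$, stays in $B_{r+1}$.

Now sample a solution with values in $B_4$ on finer and finer partitions. By (1.2) and (B), the defects tend to zero. Thus
$$|Y_t-\mu_{s,t}(Y_s)|\le C(t-s)^\theta\qquad(t-s\le h_*),\tag{4.3}$$
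with $C$ independent of the solution. By continuity, a solution starting in $B_r$, $r\le3$, stays in $B_{r+1}$ for time $h_*$.

Fix an interval $I$ of length $h\le h_*$ and an integer $n\ge0$. Put $h_k=2^{-k}h$ and $\delta_k=\delta(h_k)$. For a dyadic subinterval $J$ of $I$ of generation $k\le n$, let $\Phi_J$ be the composition, in time order, of the maps $\mu$ over the generation-$n$ subintervals of $J$.

**Lemma 4.2.** There is $c_0>0$ such that, if $n=0$ or $h\Lambda(\delta_n)\le c_0$, then every $J$ of generation $k\le n$ satisfies
$$\sup_{B_3}|D\Phi_J|\le1+\varepsilon_k,\qquad\varepsilon_k=Ch_k^\beta+2^{-k}.$$

*Proof.* The case $n=0$ is (A). Otherwise, the gauge bounds give $\ell(\delta_l)\le C\int_{\delta_l}^{2\delta_l}\ell(r)\,dr/r$, and the intervals $[\delta_l,2\delta_l]$ have bounded overlap. Hence
$$\Sigma:=\sum_{l=0}^n\ell(\delta_l)\le C\Lambda(\delta_n).$$

Fix $J$ and $y\in B_3$. The generation-$n$ orbit of $y$ across $J$ is a chain of defect zero, so it stays in $B_4$. For dyadic $K\subset J$, let $y_K$ be its position at the left endpoint of $K$. For $k\le l\le n$ define
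$$e_l=\max_{K\subset J\text{ of generation }l}|D\Phi_K(y_K)-D\mu_K(y_K)|.$$
Then $e_n=0$.

Let $K$ have generation $l<n$, with halves $K',K''$. Lemma 4.1 gives $|y_{K''}-\mu_{K'}(y_K)|\le Ch_l^\theta$. The second derivative bound in (A), together with (D) and (3.1), now gives
$$|D\mu_{K''}(y_{K''})D\mu_{K'}(y_K)-D\mu_K(y_K)|\le C_1\omega(\delta_l)=C_1h_l\ell(\delta_l).$$
Since $D\Phi_K(y_K)=D\Phi_{K''}(y_{K''})D\Phi_{K'}(y_K)$, we obtain
$$e_l\le2(1+Ch_l^\beta)e_{l+1}+e_{l+1}^2+C_1h_l\ell(\delta_l).$$
Therefore
$$\frac{e_l}{h_l}\le(1+Ch_l^\beta+e_{l+1})\frac{e_{l+1}}{h_{l+1}}+C_1\ell(\delta_l).\tag{4.4}$$

Choose $c_0$ and $h_*$ so that $2C_1h\Sigma\le1/4$ and $\sum_lCh_l^\beta\le1/4$. We claim that $e_l\le2C_1\Sigma h_l$. If this holds for all larger indices, then $\sum_{i>l}e_i\le1/4$. Iterating (4.4) gives $e_l/h_l\le e^{1/2}C_1\Sigma\le 2C_1\Sigma$. The claim follows by descending induction.

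In particular $e_k\le2^{-k}$, and (A) finishes the proof. ∎

**Lemma 4.3.** There are constants $A,K>1$ with the following property. Let $Y,Y'$ be solutions on $[s,t]$ with values in $B_2$, where $t-s\le h_*$, and let $0<r\le1/2$. If
$$|Y_s-Y'_s|\le r\quad\text{and}\quad(t-s)\Lambda(r^A)\le c_0,$$
then $|Y_t-Y'_t|<Kr$.

*Proof.* Take $I=[s,t]$, and let $n\ge0$ be minimal with $h_n^{\theta-1}\le r$. If $n\ge1$, then $h_n>\frac12r^{1/(\theta-1)}$, so $\delta_n\ge r^A$ for a fixed $A$. Lemma 4.2 therefore applies.

Let $d_k$ be the maximum of $|Y_{u'}-\Phi_{[u,u']}(Y_u)|$ over the generation-$k$ intervals $[u,u']$. By (4.3), $d_n\le Ch_n^\theta$. At the midpoint of such an interval, both the solution and its approximation over the first half lie in the convex set $B_3$. Lemma 4.2 gives
$$d_k\le(2+\varepsilon_{k+1})d_{k+1}.$$
Since $\sum_k\varepsilon_k\le C$, we get $d_0\le C2^nh_n^\theta=Ch\,h_n^{\theta-1}\le Cr$. The same holds for $Y'$. Finally, $|\Phi_I(Y_s)-\Phi_I(Y'_s)|\le(1+\varepsilon_0)r$. Adding the three bounds proves the lemma. ∎

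## 5. Proof of Theorem A

Since $\Lambda$ is monotone, for every $Q>1$ condition (O) is equivalent to
$$\sum_{n\ge1}\frac1{\Lambda(Q^{-n})}=\infty.\tag{5.1}$$

**Uniqueness.** Suppose two solutions with the same initial value differ. Let $s_0$ be the last time up to which they agree, and centre a chart at their common value at $s_0$. For time $h_*$ they stay in $B_2$, and their distance is not identically zero there.

For large $n$, let $t_n>s_0$ be the first time their distance equals $K^{-n}$. Then $t_n<t_{n-1}$, and Lemma 4.3 forces
$$t_{n-1}-t_n>\frac{c_0}{\Lambda(K^{-An})}.$$
The left side is summable. This contradicts (5.1).

**Compactness.** Consider chains starting in $B_1$ whose meshes and defects tend to zero. Suppose their initial points, initial times and final times converge. By (4.2) and the Arzelà–Ascoli argument, a subsequence of their linear interpolations, extended constantly at both ends, converges uniformly to a continuous path $Y$. The expression $F(X_{s,t})\varphi(y)$ is continuous in $(s,t,y)$. So (4.1) and (B) give
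$$|\varphi(Y_t)-F(X_{s,t})\varphi(Y_s)|\le C_\varphi(t-s)^\theta.\tag{5.2}$$
Thus every such limit is a solution.

**Existence.** Apply this to chains of defect zero. We obtain a solution from each point of $B_1$ for time $h_*$, or up to $T$ if that comes first. The existence time is therefore uniform on compact subsets of $M$. Concatenation and uniqueness give maximal solutions, the alternative in part 1, and the flow property. Estimate (5.2) is the asserted expansion. It holds for every admissible $\theta$, because the definition of a solution does not involve $\theta$.

**Convergence and continuity.** By (B), log-ODE iterates form chains of defect at most $C\sum_i(t_{i+1}-t_i)^\theta$, which tends to zero with the mesh. The induction following (4.2) keeps them in the chart. Exact solutions, sampled finely enough, also form chains with defect tending to zero.

In both cases, if the initial times and points converge, compactness and uniqueness give convergence to the solution with the limiting initial data. This holds for time $h_*/2$ whenever the limiting point is in the interior of $B_1$. A compact solution trajectory is covered by finitely many such time intervals and charts. Applying the statement successively proves part 2, the openness of the domain of $\eta$, and the continuity of $\eta$.

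**Lipschitz dependence.** If $\Lambda$ is bounded, Lemma 4.3 gives $|Y_t-Y'_t|\le K|Y_s-Y'_s|$ for nearby initial points, on time intervals whose length does not depend on their distance. Composing finitely many of these bounds proves part 3. ∎

## 6. Proof of Theorem B

Here $\mathcal H=T(\mathbb R^2)$ and $F(i_1\cdots i_l)=V_{i_1}\cdots V_{i_l}$. All signatures are truncated at level $N$.

### 6.1 A loop with trivial signature

Let $\mathsf a$ and $\mathsf b$ be the unit horizontal and vertical steps. Define lattice paths
$$c_0=\mathsf b,\qquad c_{l+1}=\mathsf a\,c_l\,\mathsf a^{-1}c_l^{-1},$$
where inversion means reversal. By induction, the signature of $c_l$ is $1$ plus terms of degree at least $l+1$. Thus $c_N$ is a closed loop with trivial signature. Let $q$ be its number of steps.

Scale $c_l$ by $r$ and start it at horizontal position $u$. For continuous $g$, let $I_l(u)$ be the integral of $g(x^1)\,dx^2$ along it. Then $I_0(u)=rg(u)$ and $I_{l+1}(u)=I_l(u+r)-I_l(u)$. Hence
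$$I_N(u)=r\,\Delta_r^Ng(u).\tag{6.1}$$

### 6.2 The vector fields

Choose $\gamma_0\in C_c^\infty((N-1,N+1))$ with $\gamma_0(N)=1$. Choose $\zeta\in C_c^\infty(\mathbb R)$ with $\zeta(z)=z$ for $|z|\le1$. Put $r_k=Q^{-k}$, where the integer $Q\ge N+1$ is so large that, for all $k\ge1$,
$$\frac{\psi(r_{k-1})}{\psi(r_k)}\ge Q+q,\qquad
\|\gamma_0^{(N)}\|\sum_{1\le j<k}\omega(r_j)Q^{-(N+1)(k-j)}\le\frac{\omega(r_k)}2.\tag{6.2}$$
The gauge bounds allow this because $1<p<N+1$. From now on, constants may depend on $Q$.

Let $\gamma$ be the $Q$-periodisation of $\gamma_0$. Then $\gamma$ vanishes on $Q\mathbb Z$, and $\Delta_1^N\gamma=1$ on $Q\mathbb Z$. Define
$$f(u,z)=\sum_{k\ge1}\omega(r_k)\,\gamma(u/r_k)\,\zeta(z/r_k),\qquad g(u)=\sum_{k\ge1}\frac{\omega(r_k)}{r_k}\,\gamma(u/r_k),$$
and
$$V_1=\partial_u,\qquad V_2=f(u,z)\,\partial_z.$$

The partial sums of $f$ over $r_k>\delta$ satisfy (2.4) with $\sigma=\omega$ and $m'=N+1$. So $f\in\mathcal C^\omega$, and in particular $f$ is Lipschitz. The function $g$ is bounded and continuous since $p>1$.

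On $r_n\mathbb Z$ all terms with $k>n$ vanish. Therefore
$$f(u,z)=z\,g(u)\qquad\text{for }u\in r_n\mathbb Z,\ |z|\le r_n.\tag{6.3}$$

Now let $u\in r_{k-1}\mathbb Z$ and consider $r_k\Delta_{r_k}^Ng(u)$. The terms of index $j>k$ vanish. The term $j=k$ equals $\omega(r_k)$. A term $j<k$ is at most $\|\gamma_0^{(N)}\|\,\omega(r_j)(r_k/r_j)^{N+1}$ in absolute value. By (6.2),
$$\tfrac12\omega(r_k)\le r_k\Delta_{r_k}^Ng(u)\le\tfrac32\omega(r_k).\tag{6.4}$$

### 6.3 Refinement

Put $\tau_0=\psi(1)$. Recursively, let $\nu_k$ be the largest integer such that
$$m_k:=Q+q\nu_k\le\tau_{k-1}/\psi(r_k),$$
and set $\tau_k=\tau_{k-1}/m_k$. Induction using (6.2) gives
$$\nu_k\ge1,\qquad\psi(r_k)\le\tau_k\le2\psi(r_k),\qquad\sup_km_k<\infty.$$

A *level-$k$ step* is an oriented edge of the lattice $r_k\mathbb Z^2$, traversed at constant speed in time $\tau_k$. To *refine* a level-$(k-1)$ step, replace it by $Q$ level-$k$ steps along the same edge, followed by $\nu_k$ copies of $c_N$ scaled by $r_k$. This preserves its duration, endpoints and signature.

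Write $\Lambda_n=\Lambda(r_n)$. Refine a level-$j$ step repeatedly down to level $n$. The number of loops inserted at level $k$ is $\nu_k\tau_j/\tau_{k-1}$, which is comparable to $\tau_j/\psi(r_k)$. Each loop starts in $r_{k-1}\mathbb Z^2$. Also, $\sum_{k=j+1}^n\ell(r_k)$ is comparable to $\Lambda_n-\Lambda_j$. By (6.1) and (6.4), the refinement increases $\int g(x^1)\,dx^2$ by an amount between
$$c_1\tau_j(\Lambda_n-\Lambda_j)\quad\text{and}\quad C\tau_j(\Lambda_n-\Lambda_j),\tag{6.5}$$
with $c_1>0$.

For $j<n$, let $P(j,n)$ be obtained by refining to level $n$ the two level-$j$ steps $\mathsf a\mathsf a^{-1}$, started at the origin. This *block* is a closed polygonal path of duration $2\tau_j$ with trivial signature.

**Lemma 6.1.** Uniformly in $j<n$, the following hold for $P(j,n)$.

1. Its signature over $[s,t]$ satisfies $\|X_{s,t}\|\le C\psi^{-1}(t-s)$.
2. Over any subinterval, $\big|\int g(x^1)dx^2\big|\le C(1+\tau_j\Lambda_n)$.
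3. Over the whole block, $\int g(x^1)dx^2\ge c_1\tau_j(\Lambda_n-\Lambda_j)$.

*Proof.* Decompose $[s,t]$ into the maximal time intervals of steps contained in it, and at most two parts of level-$n$ steps. Since the $m_k$ are bounded, there are at most $C$ whole steps of each level. Only levels with $\tau_k\le t-s$ occur, and for these $r_k\le\psi^{-1}(t-s)$.

A partial step of duration $h\le\tau_n$ has length $r_nh/\tau_n\le C\psi^{-1}(h)$. This uses $r_n\le\psi^{-1}(\tau_n)$ and the fact that $\psi^{-1}$ has index $1/p<1$.

Replacing each whole refined step by its straight edge does not change the signature. So $X_{s,t}$ is the signature of a polygon of length at most $C\psi^{-1}(t-s)$. This proves 1.

By (6.5), a whole refined level-$k$ step contributes at most $\|g\|r_k+C\tau_k\Lambda_n$ to the integral in absolute value. A partial step contributes at most $\|g\|r_n$. Summing over $k\ge j$ proves 2. Part 3 follows from (6.5), since horizontal steps have integral zero. ∎

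### 6.4 The driver

Assume $\Lambda$ is unbounded. This is automatic if (O) fails. Put $A_0=2c_1^{-1}\log Q$. For large $n$, let $j(n)$ be the largest $j$ with $\tau_j\Lambda_n\ge A_0$. Then
$$A_0\le\tau_{j(n)}\Lambda_n\le CA_0,\qquad j(n)\to\infty.$$
Since $\ell$ has index zero, $\tau_j\Lambda_j\to0$ as $j\to\infty$. So there is $n_0$ such that $\tau_{j(n)}\Lambda_{j(n)}\le A_0/2$ for all $n\ge n_0$. In particular $j(n)<n$.

By Lemma 6.1, the blocks $P_n=P(j(n),n)$, $n\ge n_0$, have three properties:

* their durations are at most $C/\Lambda_n$;
* the integral of $g(x^1)dx^2$ over each block is at least $\log Q$;
* the integrals over their subintervals are bounded in absolute value by one constant $C_*$.

Let $n_1<n_2<\cdots$ be indices at least $n_0$ with $\sum_i1/\Lambda_{n_i}<\infty$. Concatenate the blocks in the order
$$\dots,\ P_{n_3},\ P_{n_2},\ P_{n_1}$$
on a finite interval $(0,T]$. Call the resulting path $x$, and put $x_0=0$.

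For $s>0$, let $X_{s,t}$ be the signature of $x$ over $[s,t]$. Let $X_{0,t}$ be the signature from the beginning of the block containing $t$ up to $t$, and let $X_{0,0}=1$. Whole blocks have trivial signature. Hence Chen's identity holds, and each $X_{s,t}$ is a product of at most two signatures of parts of blocks. Lemma 6.1 gives $\psi(\|X_{s,t}\|)\le C(t-s)$. So $X$ is a weakly geometric $\psi$-rough path, and $x$ is continuous at $0$.

On $[\epsilon,T]$, with $\epsilon>0$, the path $x$ is Lipschitz. Classical solutions of $dY=V_i(Y)dx^i$ there satisfy (1.2), because each summand is $O((t_{i+1}-t_i)^2)$.

### 6.5 Conclusion

Suppose (O) fails. By (5.1) we may use all the blocks $P_n$, $n\ge n_0$. For $0\le z_*\le e^{-C_*}r_{n_0}$, put
$$z_t=z_*\exp\Big(-\int_t^Tg(x^1)\,dx^2\Big)\qquad(t>0).$$
During $P_n$ we have
$$0\le z_t\le z_*e^{C_*}Q^{-(n-n_0)}\le r_n.$$
On the vertical edges of $P_n$ we have $x^1\in r_n\mathbb Z$, and on its horizontal edges $dx^2=0$. By (6.3), $Y=(x^1,z)$ is therefore a classical solution on $(0,T]$. It extends continuously by $Y_0=0$.

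Near time zero, (4.3) and (B) give the estimate (5.2) for $0<s<t$, with a constant independent of $s$. Their proofs did not use (O). Letting $s\downarrow0$ shows that $Y$ is a solution on $[0,T]$. Different values of $z_*$ give different endpoints. This proves part 1.

If $\Lambda$ is merely unbounded, choose any subsequence with $\sum_i1/\Lambda_{n_i}<\infty$. Start at the beginning of $P_{n_i}$ from $(0,0)$ and from $(0,z)$, with $z>0$. The first solution is $(x^1,0)$. For sufficiently small $z$, identity (6.3) applies on all remaining vertical edges, so the second solution has final second coordinate at least $Q^iz$. As $i$ is arbitrary, this proves part 2. ∎

## 7. Proof of Corollary C

First suppose the $V_i$ are smooth. For the tensor algebra take $F(i_1\cdots i_l)=V_{i_1}\cdots V_{i_l}$.

For planar forests, [KL, §5.4] proves that, for any smooth connection, the formulas
$$F_\nabla([\tau_1,\dots,\tau_k]_i)=\nabla^kV_i\big(F_\nabla(\tau_1),\dots,F_\nabla(\tau_k)\big),$$
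$$F_\nabla(\tau_1\cdots\tau_k)\varphi=\nabla^k\varphi\big(F_\nabla(\tau_1),\dots,F_\nabla(\tau_k)\big)$$
define a pseudo bialgebra map on the graded dual of the Munthe-Kaas–Wright algebra. In particular, they define a Lie morphism from its primitive elements to vector fields.

For non-planar forests we use the theorem of Foissy and Chapoton [Fo, Ch]: the primitive elements of the decorated Grossman–Larson algebra form a free Lie algebra on homogeneous generators. Its use for rough paths is due to [BC]; see also [BFT].

Forgetting planar order is a Hopf morphism $\varpi$, which maps planar trees onto non-planar trees. Choose homogeneous free generators, including the one-vertex trees. Lift each to a linear combination of planar trees of the same degree. These lifts are primitive, so freeness extends them to a graded Hopf morphism $\iota$ with $\varpi\iota=\mathrm{id}$. Take $F=F_\nabla\circ\iota$. The choice of $\iota$ is made once, independently of $M$, $\nabla$ and $V$. If $\nabla$ is flat and torsion-free, then $F_\nabla$ factors through $\varpi$, and $F$ is the usual elementary differential map.

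In all three cases, the components of $F(a)$ for $a\in\mathfrak g_j$ are polynomials, with smooth coefficients, in the derivatives of $V$ of order at most $j-1$. Use these polynomials to define $F$ for $V\in\mathcal C^\omega_{\rm loc}$. By Section 2, $F(\mathfrak g_j)\subset\mathcal C^{\omega_j}_{\rm loc}$.

The bracket identities of total degree at most $N$ involve at most $N-1$ derivatives of $V$. Since $V\in C^{N-1}$, they follow from the smooth case by local mollification. Thus $F$ is an $\omega$-coefficient map, and Theorem A applies.

Finally, sending the letter $i$ to the one-vertex tree labelled $i$ defines a graded Hopf morphism from the tensor algebra to either tree algebra. It carries $\psi$-rough paths to $\psi$-rough paths and intertwines the coefficient maps. The examples of Theorem B therefore occur in all three classes. ∎
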